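\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\Ei}{{\rm Ei}}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Summing the worldsheet (anti)instanton bound states\\[2mm] in type II on $T^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
\baselineskip=18pt
The genus two $D^6\mathcal{R}^4$ coupling of type II string theory on $T^2$ contains a T--duality invariant function that obeys a Laplace equation with a quadratic source. In the known solution, the leading amplitude at each NS charge contains an unevaluated infinite sum over instanton/anti--instanton pairs. We show that this function also obeys a fourth order Cauchy--Riemann equation, which determines all its charged modes algebraically. This evaluates the infinite sum for every charge in terms of rational numbers, logarithms of primes, Euler's constant and $\zeta'(-1)$. We extend the method to every eigenvalue $s(s-1)$ with integer $s\geq2$, for sources $E_aE_b$ with complex indices such that $s-2-|a-b|$ is a non--negative even integer and $a-b$ is an integer. This family contains the ten dimensional $D^6\mathcal{R}^4$ coupling, as well as cases that involve derivatives of $L$--functions of holomorphic cusp forms.
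\end{abstract}
\end{titlepage}

\section{Introduction}

The perturbative couplings of type II string theory on $T^2$ are invariant under the T--duality group $SL(2,\mathbb{Z})_T\times SL(2,\mathbb{Z})_U$. Their dependence on the Kahler modulus $T=T_1+iT_2$ includes the effects of worldsheet instantons and anti--instantons. For the $\mathcal{R}^4$ and $D^4\mathcal{R}^4$ interactions these effects are encoded in Eisenstein series, and the amplitude at NS charge $n$ is a finite sum over the divisors of $n$.

The $D^6\mathcal{R}^4$ interaction is more complicated. At genus two it contains a modular invariant function $F$, of order $T_2^2$ at large volume, which satisfies~\cite{Basu07,GRV}
\begin{equation}\label{eigen}
(\Delta-12)F=-6E_1^2,\qquad E_1=\pi u,\qquad u=-\ln\big(T_2|\eta(T)|^4\big),
\end{equation}
where $\Delta=4T_2^2\p_T\p_{\overline T}$. Basu~\cite{Basu20} obtained the modes in $F=\sum_nF_n(T_2)e^{2\pi inT_1}$ by the method of Green, Miller and Vanhove~\cite{GMV}. One solves a separate equation for each pair of charges $(n_1,n_2)$ in the source, and fixes the coefficient $c_{n_1,n_2}$ of the homogeneous solution $\sqrt{T_2}K_{7/2}(2\pi|n|T_2)$ at small $T_2$. Every pair $(n+m,-m)$ then contributes at the leading exponential order $e^{-2\pi nT_2}$. For $n>0$, the result of~\cite{Basu20} can be written as $\sum_{m\geq1}c_{n+m,-m}=2\pi^2\sqrt n\,\Sigma_n$, where
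\begin{equation}\label{Sigma}
\Sigma_n=\sum_{m=1}^\infty a_ma_{n+m}\,\chi\Big(1+\frac{2m}{n}\Big),\qquad a_m=\frac{\s_1(m)}{m},
\end{equation}
and
\begin{equation}\label{chi}
\chi(\nu)=\nu(15\nu^2-13)-\frac32(\nu^2-1)(5\nu^2-1)\ln\frac{\nu+1}{\nu-1}.
\end{equation}
This series was shown to converge, but it was not evaluated. Thus even the one instanton amplitude was left as an infinite sum.

Sums of this type have since been studied in detail. The analogous homogeneous coefficient of the ten dimensional $D^6\mathcal{R}^4$ coupling was conjectured to vanish in~\cite{CGPWW}, and a formal argument was given in~\cite{KMR}. Fedosova, Klinger--Logan and Radchenko~\cite{FKR} proved this by holomorphic projection, as part of a family of identities for divisor functions $\s_r$ of even index. Fedosova and Klinger--Logan~\cite{FK} extended these identities to complex $r$ using the Petersson trace formula. In their identity the infinite part of the sum is multiplied by $\cos(\pi r/2)$, so that only a finite sum survives at odd $r$. They also regularize certain divergent sums with odd $r\geq3$. The sum \eqref{Sigma} has $r=1$ and is not evaluated in these papers.\footnote{We expect that differentiating Theorem A of~\cite{FK} with respect to the indices gives another derivation of \eqref{main}. We do not use that theorem.} Poincar\'e series and spectral descriptions of $D^6\mathcal{R}^4$ couplings are discussed in~\cite{AK,KMR,Mohseni}.

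In this paper we solve \eqref{eigen} without imposing conditions on the individual modes at small $T_2$. We show that the fourth Cauchy--Riemann derivative of $F$ is an explicit quadratic polynomial in derivatives of Eisenstein series, given in \eqref{CR}, and that $F-F_0$ is recovered from it algebraically. In particular, for every $n\geq1$ we find that
\begin{equation}\label{main}
\Sigma_n=C_n,
\end{equation}
where $C_n$ is the finite expression
\begin{align}\label{Cn}
C_n={}&\frac{5\s_3(n)}{2n^2}-a_n(2\gamma+\ln n)+\frac{a_n}{n}\Big(24\zeta'(-1)+\frac83-\ln n\Big)-\Big(1-\frac1n\Big)\rho_n\nonumber\\
&-\sum_{m=1}^{n-1}a_m\Big[a_{n-m}+\frac{24m(n-m)}{n^4}\Big(n^2-5m(n-m)\Big)\rho_{n-m}\Big].
\end{align}
Here $\gamma$ is Euler's constant and
\begin{equation}\label{rho}
\rho_n=\sum_{d|n}\frac1d\ln\frac{n}{d^2}.
\end{equation}
We then solve the equations $(\Delta-s(s-1))\Phi=E_aE_b$ in the same way, for all integers $s\geq2$ and all complex $a,b\neq0,1$ with $a-b\in\{s-2,s-4,\ldots,2-s\}$.

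The idea of applying Cauchy--Riemann derivatives until a holomorphic form appears is taken from the theory of modular graph functions~\cite{DG}. The closest precedent is the work of Dorigoni, Kleinschmidt and Schlotterer~\cite{DKS}. They obtained such equations, including the contributions of cusp forms, for integers $a,b\geq2$ and $s\leq a+b-2$, where the solutions are iterated integrals of holomorphic modular forms. Our equations do not require integer indices or this bound on $s$. The coupling \eqref{eigen}, with $a=b=1$ and $s=4$, lies outside their range.

\section{The solution of the eigenvalue equation for $F(T,\overline{T})$}

We write $y=T_2$, $\p_1=\p/\p T_1$ and $q=e^{2\pi iT}$. Equation \eqref{eigen} has exactly one modular invariant solution which is $O(y^2)$ at large $y$.\footnote{\label{exist}For existence, solve the equation for the terms in the source that are powers and logarithms of $y$, and cut this solution off smoothly away from the cusp. The remaining source decays exponentially, and $\Delta-12$ is invertible on square integrable functions. For uniqueness, subtract a multiple of $E_4$ from a homogeneous solution of polynomial growth to remove its $y^4$ term. The remainder decays at the cusp, and vanishes by the maximum principle. The same arguments apply with $12$ replaced by $s(s-1)$, $s\geq2$.} Hence $F$ is real and even in $T_1$, and $F_{-n}=F_n$. The mode $F_0$ is given in~\cite{Basu07,Basu20}, and so our concern is with $n>0$.

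\subsection{A Cauchy--Riemann equation}

We say that $\phi$ has degree $j$ if $y^{-2j}\phi$ transforms like a holomorphic modular form of weight $2j$. On such functions we define
\begin{equation}\label{ops}
\nabla\phi=y^2(\p_y+i\p_1)\phi,\qquad
\Lambda\phi=\Big(\p_y-i\p_1-\frac{2j}{y}\Big)\phi=-2iy^{2j}\p_{\overline T}\big(y^{-2j}\phi\big).
\end{equation}
These are the Maass operators, which raise and lower the degree by one respectively. Both obey the Leibniz rule, and $\Lambda\phi=0$ precisely when $y^{-2j}\phi$ is holomorphic. We have $\Lambda\nabla=\Delta$ in degree zero, and $\Lambda\nabla-\nabla\Lambda=-2j$ in degree $j$. Thus for modular invariant $\phi$ and $j\geq1$,
\begin{equation}\label{lower}
\Lambda\nabla^j\phi=\nabla^{j-1}\big(\Delta-j(j-1)\big)\phi.
\end{equation}
Setting $j=4$ and $u_j=\nabla^ju$, we see that \eqref{eigen} implies
\begin{equation}\label{LF}
\Lambda\nabla^4F=-6\pi^2\nabla^3(u^2)=-\pi^2(12uu_3+36u_1u_2).
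\end{equation}

We now express the right hand side as $\Lambda$ of a known function. For this we need the coefficient $v$ that follows $u$ in the Laurent expansion \eqref{Laurent} of the Eisenstein series. These coefficients satisfy
\begin{equation}\label{uv}
\Delta u=1,\qquad\Delta v=1+u.
\end{equation}
With $v_j=\nabla^jv$, equation \eqref{lower} gives
\begin{align}
\Lambda u_1&=1,&\Lambda u_2&=-2u_1,&\Lambda u_3&=-6u_2,&\Lambda u_4&=-12u_3,\nonumber\\
\Lambda v_1&=1+u,&\Lambda v_2&=u_1-2v_1,&\Lambda v_3&=u_2-6v_2,&\Lambda v_4&=u_3-12v_3.
\end{align}
Consider the function of degree four
\begin{equation}\label{X}
X=12u_3v_1-36u_2v_2+12u_1v_3+v_4-15u_2^2+\frac{13}{12}u_4.
\end{equation}
Acting on each term, we get
\begin{align}
\Lambda X={}&12(u_3+uu_3-6u_2v_1)-36(u_1u_2-2u_2v_1-2u_1v_2)+12(v_3+u_1u_2-6u_1v_2)\nonumber\\
&+(u_3-12v_3)+60u_1u_2-13u_3\nonumber\\
={}&12uu_3+36u_1u_2.
\end{align}
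Hence $y^{-8}(\nabla^4F+\pi^2X)$ is holomorphic and has weight eight.

This function vanishes at the cusp. Indeed, $F$ is $O(y^2)$, and so are the source and all its covariant derivatives. Interior elliptic estimates on hyperbolic discs of unit radius then give $y^{-4}\nabla^4F=O(y^2)$. Also $X=O(y^6\ln y)$ by \eqref{umodes} and \eqref{vmodes}. Since there is no cusp form of weight eight, we conclude that
\begin{equation}\label{CR}
\nabla^4F=-\pi^2\Big(12u_3v_1-36u_2v_2+12u_1v_3+v_4-15u_2^2+\frac{13}{12}u_4\Big).
\end{equation}

As a check, $F_0$ contains the terms $\pi^4y^2/15$ and $\pi^2(\frac12\ln^2y-\frac1{12}\ln y)$~\cite{Basu07,Basu20}. They contribute $8\pi^4y^6$ and $\pi^2y^4(6\ln y+\frac{21}{2})$ to $\nabla^4F$, and both are reproduced by the right hand side of \eqref{CR}.

\subsection{The modes carrying NS charge}

Let $n>0$, $z=2\pi ny$ and $\nu_m=1+2m/n$. From \eqref{umodes}, the $n$th mode of \eqref{eigen} is
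\begin{equation}\label{ode}
\Big(z^2\frac{d^2}{dz^2}-z^2-12\Big)F_n=-24\pi^2\Big[a_n\Big(\frac{z}{6n}-\ln y\Big)e^{-z}+D_ne^{-z}+2\sum_{m=1}^\infty a_ma_{n+m}e^{-\nu_mz}\Big],
\end{equation}
where $D_n=\sum_{m=1}^{n-1}a_ma_{n-m}$. The homogeneous solutions are $k(z)$ and $k(-z)$, where
\begin{equation}
k(z)=e^{-z}p(z),\qquad p(z)=\frac{P(z)}{z^3},\qquad P(z)=z^3+6z^2+15z+15.
\end{equation}
We verify in appendix B that the general solution of polynomial growth is
\begin{equation}\label{Fn}
F_n=2\pi^2e^{-z}\Big\{C_np(z)+a_n\Big[\Big(1+\frac1n\Big)W(z)-\ln y+\frac1{12}\Big]+D_n-24\sum_{m=1}^\infty a_ma_{n+m}\varphi_{\nu_m}(z)\Big\},
\end{equation}
where for the moment $C_n$ denotes an unknown constant. Here
\begin{equation}\label{W}
W(z)=p(z)(\ln2z+\gamma)+p(-z)e^{2z}\Ei(-2z)-\frac{30}{z^2}-\frac{15}{z}-\frac{11}{3},
\end{equation}
and
\begin{align}\label{phi}
\varphi_\nu(z)={}&\frac{(\nu^2-1)(5\nu^2-1)}{16}\Big[p(z)\Ei\big(-(\nu-1)z\big)+p(-z)e^{2z}\Ei\big(-(\nu+1)z\big)\Big]\nonumber\\
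&+\frac{e^{-(\nu-1)z}}{8}\Big[\frac{5\nu(15\nu^2-13)}{z^3}+\frac{5(5\nu^2-3)}{z^2}+\frac{\nu(5\nu^2-1)}{z}\Big].
\end{align}
Particular solutions of this form were found in~\cite{Basu20}. We have arranged them so that the $m$th term of the sum in \eqref{Fn} has the exponential weight $e^{-2\pi(n+2m)y}$, which is that of $n+m$ instantons and $m$ anti--instantons.

We now fix $C_n$ by comparing the $n$th modes of the two sides of \eqref{CR} at large $y$. We use
\begin{equation}
\nabla\big(q^n\phi(y)\big)=q^ny^2(\p_y-4\pi n)\phi(y).
\end{equation}
By \eqref{Eiint} and \eqref{bound}, the large $y$ expansion of \eqref{Fn} can be differentiated, and the infinite sum is exponentially suppressed relative to the other terms. Thus the $n$th mode of $\nabla^4F$ is $2\pi^2(4\pi n)^4y^8q^n$ times
\begin{equation}\label{lhs}
C_n+D_n+\frac{a_n}{n}\ln y+a_n\Big[\Big(1+\frac1n\Big)\Big(\ln4\pi n+\gamma-\frac{11}{3}\Big)+\frac1{12}\Big]+o(1).
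\end{equation}

For the right hand side we use \eqref{umodes} and \eqref{vmodes}. For $m>0$, the $m$th modes of $u_j$ and $v_j$ are
\begin{equation}
2(-4\pi m)^jy^{2j}q^m\big(a_m+O(y^{-1})\big),\qquad2(-4\pi m)^jy^{2j}q^m\big(b_m+O(y^{-1})\big)
\end{equation}
respectively, where $b_m=\rho_m+(\ln4\pi-\gamma)a_m$. Products involving a negative mode are exponentially suppressed. The zero modes of $u_j$ and $v_j$ are $O(y^{j+1}\ln y)$, and so they contribute at order $y^8$ only for $j=1$. Up to terms of order $y\ln y$, the zero modes of $u_1$ and $v_1$ are $\frac\pi3y^2$ and $\frac\pi3y^2(\ln y+\omega+1)$, with $\omega$ given in \eqref{omega}. Hence the $n$th mode of $-\pi^2X$ is $2\pi^2(4\pi n)^4y^8q^n$ times
\begin{align}\label{rhs}
&\frac{a_n}{n}(\ln y+\omega+1)-\Big(1-\frac1n\Big)b_n-\frac{13}{12}a_n\nonumber\\
&\qquad-\frac1{n^4}\sum_{m=1}^{n-1}mm'\Big[24(n^2-5mm')a_mb_{m'}-30mm'a_ma_{m'}\Big]+o(1),
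\end{align}
where $m'=n-m$, and we have used $m^2-3mm'+m'^2=n^2-5mm'$.

The terms involving $\ln y$ in \eqref{lhs} and \eqref{rhs} agree, as they must. The rest is simplified by the classical identities~\cite{Glaisher,Ramanujan}
\begin{align}
\sum_{m=1}^{n-1}\s_1(m)\s_1(m')&=\frac{5\s_3(n)+(1-6n)\s_1(n)}{12},\nonumber\\
\sum_{m=1}^{n-1}mm'\s_1(m)\s_1(m')&=\frac{n^2\s_3(n)-n^3\s_1(n)}{12}.
\end{align}
They show that the total coefficient of $\ln4\pi-\gamma$ coming from the $b$'s in \eqref{rhs} is $(1-1/n)a_n$, and that the last term in the sum contributes $\frac52(\s_3(n)/n^2-a_n)$. Equating \eqref{lhs} and \eqref{rhs}, and substituting $\omega=2\ln4\pi-2+24\zeta'(-1)$, we find that $C_n$ is given by \eqref{Cn}.

Thus \eqref{Fn} and \eqref{Cn} give $F_n$ exactly, with a finite expression at each exponential order. For example, $C_1=\frac{31}{6}-2\gamma+24\zeta'(-1)$, and the one instanton amplitude at large volume is
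\begin{equation}
F_1=2\pi^2e^{-2\pi T_2}\Big[\ln(16\pi^2T_2)+24\zeta'(-1)-\frac{25}{12}+O\Big(\frac{\ln T_2}{T_2}\Big)\Big].
\end{equation}

\subsection{The sum over instanton/anti--instanton bound states}

We next prove \eqref{main} by calculating $C_n$ from the behavior at small $y$. Define
\begin{equation}
\tilde k(z)=\frac{k(z)+k(-z)}{2}=\sqrt{\frac{\pi z}{2}}\,I_{7/2}(z),
\end{equation}
which is positive, and is $O(z^4)$ at small $z$. Consider a source $S(z)$ on the right hand side of \eqref{ode} which is $O(z^{-2})$ at small $z$ and bounded at large $z$. Since $k\tilde k'-k'\tilde k=1$,
\begin{equation}\label{Green}
\mathcal G[S]=-k(z)\int_0^z\frac{dt}{t^2}\,\tilde k(t)S(t)-\tilde k(z)\int_z^\infty\frac{dt}{t^2}\,k(t)S(t)
\end{equation}
is a solution, and it obeys the same bounds as $S$. It is the only solution that is $o(z^{-3})$ at small $z$ and bounded at large $z$.

By modular invariance, $F$ and $u^2$ are $O(\max(y,1/y)^2)$ uniformly in $T_1$. Hence $F_n$ is obtained by applying $\mathcal G$ to the right hand side of \eqref{ode}. This can be done term by term by monotone convergence, because the kernel has a fixed sign and so do the terms in the infinite sum.

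Using $\Ei(-x)=\gamma+\ln x+O(x)$, we find as $z\to0$ that
\begin{equation}
z^3p(z)\to15,\qquad z^3W(z)\to0,\qquad z^3\varphi_\nu(z)\to\frac58\chi(\nu).
\end{equation}
Thus the terms involving $a_n$ and $D_n$ in \eqref{Fn} are already the images of their sources under $\mathcal G$, while
\begin{equation}
\mathcal G[e^{-\nu z}]=e^{-z}\Big(\varphi_\nu(z)-\frac{\chi(\nu)}{24}p(z)\Big).
\end{equation}
Comparing with \eqref{Fn} gives $C_n=\sum_ma_ma_{n+m}\chi(\nu_m)$, which proves \eqref{main}. For $n=1$ this reads
\begin{align}
&\sum_{m=1}^\infty\s_1(m)\s_1(m+1)\Big[(2m+1)\Big(30+\frac{1}{m(m+1)}\Big)-12(5m^2+5m+1)\ln\frac{m+1}{m}\Big]\nonumber\\
&\qquad=\frac{31}{12}-\gamma+12\zeta'(-1).
\end{align}

\subsection{The sum over all NS charges}

Equation \eqref{CR} can also be inverted without solving any differential equation. With the next section in mind, consider a general equation $(\Delta-s(s-1))\Phi=S$, and define
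\begin{equation}
\psi_j=y^{-j}\nabla^j\Phi,\qquad S_j=y^{-j}\nabla^jS,\qquad\hat z=-iy\p_1.
\end{equation}
The operator $\hat z$ commutes with $y$, and acts on the $n$th mode as multiplication by $z=2\pi ny$. By \eqref{ops}, $y^{-2}\nabla-\Lambda=2(j-\hat z)/y$ in degree $j$. Applying this to $\nabla^j\Phi$ and using \eqref{lower}, we get
\begin{equation}\label{rec}
\psi_{j+1}=2(j-\hat z)\psi_j+(s-j)(s+j-1)\psi_{j-1}+S_{j-1},\qquad j\geq1.
\end{equation}

Now take $\Phi=F$, $s=4$ and $S=-6\pi^2u^2$. Three steps of \eqref{rec}, together with \eqref{CR}, give
\begin{equation}\label{Y1}
8P(-\hat z)\psi_1+12R(\hat z)F=Y,
\end{equation}
where $R(z)=4z^2-20z+30$, and
\begin{equation}\label{Y}
Y=-\frac{\pi^2X}{y^4}-S_2-(6-2\hat z)S_1-R(\hat z)S
\end{equation}
is a known function. The complex conjugate of \eqref{Y1} is $8P(\hat z)\overline{\psi_1}+12R(-\hat z)F=\overline Y$, and we also have $\psi_1-\overline{\psi_1}=-2\hat zF$. We eliminate $\psi_1$ and $\overline{\psi_1}$, and use the polynomial identity
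\begin{equation}
12\big[P(z)R(z)-P(-z)R(-z)\big]-16zP(z)P(-z)=16z^7.
\end{equation}
This gives $16\hat z^7F=P(\hat z)Y-P(-\hat z)\overline Y$, and hence
\begin{equation}\label{closed}
T_2^7\,\frac{\p^7F}{\p T_1^7}=\frac18\,{\rm Im}\big[P(\hat z)Y\big].
\end{equation}
The right hand side is a polynomial of degree two in $u$, $v$ and their derivatives. Dividing its $n$th mode by $(2\pi inT_2)^7$ gives $F_n$. Thus \eqref{closed} contains all the contributions to $F$ that carry NS charge.

\section{Other eigenvalue equations and a consequence for D--instanton contributions}

We now consider the equation
\begin{equation}\label{gen}
\big(\Delta-s(s-1)\big)\Phi=E_a^*E_b^*,
\end{equation}
where $E^*_a$ is the completed Eisenstein series \eqref{Eis}, and
\begin{equation}\label{range}
s\in\mathbb Z,\quad s\geq2,\qquad a,b\in\mathbb C\setminus\{0,1\},\qquad a-b\in\{s-2,s-4,\ldots,2-s\}.
\end{equation}
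There is no further restriction on $a+b$. Let $\Phi$ be a modular invariant solution of polynomial growth. By footnote~\ref{exist} it exists and is unique up to a multiple of $E_s^*$, and hence it is even in $T_1$.

\subsection{The Cauchy--Riemann equation}

Let $e_j=\nabla^jE_a^*$ and $\tilde e_j=\nabla^jE_b^*$. By \eqref{lower}, $\Lambda e_j=\alpha_je_{j-1}$ and $\Lambda\tilde e_j=\beta_j\tilde e_{j-1}$ for $j\geq1$, where
\begin{equation}
\alpha_j=(a-j)(a+j-1),\qquad\beta_j=(b-j)(b+j-1).
\end{equation}
We set $A_j=\alpha_1\cdots\alpha_j$ and $B_j=\beta_1\cdots\beta_j$, with $A_0=B_0=1$, and look for
\begin{equation}\label{Xgen}
\mathcal X=\sum_{j=1}^{s-1}x_je_j\tilde e_{s-j}\qquad\text{such that}\qquad\Lambda\mathcal X=\nabla^{s-1}(E_a^*E_b^*).
\end{equation}
This holds if
\begin{equation}\label{xeq}
\alpha_{j+1}x_{j+1}+\beta_{s-j}x_j=\binom{s-1}{j},\qquad0\leq j\leq s-1,
\end{equation}
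with $x_0=x_s=0$. These equations telescope on multiplying by $(-1)^jA_jB_{s-1-j}$. For $a,b\notin\mathbb Z$, the first $s-1$ of them give
\begin{equation}\label{xj}
x_j=\frac{(-1)^{j-1}}{A_jB_{s-j}}\sum_{i=0}^{j-1}(-1)^i\binom{s-1}{i}A_iB_{s-1-i}.
\end{equation}
The last one then requires $O_{s-1}=0$, where
\begin{equation}\label{ON}
O_N=\sum_{i=0}^N(-1)^i\binom NiA_iB_{N-i}.
\end{equation}
We show in appendix C that this condition follows from \eqref{range}.

At integer $a$ and $b$ the $x_j$ can have poles. To cover all cases, we shift $(a,b)\to(a+\epsilon,b+\epsilon)$, which preserves \eqref{range}, and denote the coefficient of $\epsilon^0$ in a Laurent expansion by $[\cdots]_0$. Since $E_a^*E_b^*$ is regular at $\epsilon=0$, we have $\Lambda[\mathcal X]_0=\nabla^{s-1}(E_a^*E_b^*)$. By \eqref{lower} this equals $\Lambda\nabla^s\Phi$. Hence
\begin{equation}\label{CRgen}
\nabla^s\Phi=[\mathcal X]_0+y^{2s}h(T),
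\end{equation}
where $h$ is holomorphic of weight $2s$. By elliptic estimates $h$ has polynomial growth, and so it is a modular form.

To determine $h$, define $(\phi,f)=\int\phi\,\overline f\,dT_1dy/y^2$, where $\phi$ has degree $s$, $f$ is a cusp form of weight $2s$, and the integral is over the fundamental domain. Thus $(y^{2s}h,f)$ is the Petersson product $\langle h,f\rangle$. If $\phi$ has degree $s-1$ and polynomial growth, then $\phi\overline f\,d\overline T$ is an invariant one form that decays at the cusp, and Stokes' theorem gives $(\nabla\phi,f)=0$. Therefore $(\nabla^s\Phi,f)=0$ and $(e_j\tilde e_{s-j},f)=(-1)^j(e_0\tilde e_s,f)$. The last pairing is evaluated in \eqref{RS}, and we obtain
\begin{equation}\label{h}
h=h_0G_{2s}-2(-\pi)^s\sum_f\big[\kappa\,L^*(f,s+a+b-1)\big]_0\,L^*(f,s+a-b)\,\frac{f}{\langle f,f\rangle},
\end{equation}
where
\begin{equation}
\kappa=\sum_{j=1}^{s-1}(-1)^jx_j,\qquad L^*(f,w)=(2\pi)^{-w}\Gamma(w)L(f,w).
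\end{equation}
The sum in \eqref{h} is over the normalized cuspidal Hecke eigenforms of weight $2s$, and $G_{2s}=1+O(q)$ is the holomorphic Eisenstein series.

The constant $h_0$ parametrizes the freedom to add $E_s^*$ to $\Phi$, because $\nabla^sE_s^*$ is a non--zero multiple of $y^{2s}G_{2s}$. Up to logarithms, the powers of $y$ in the zero mode of $[\mathcal X]_0$ are $s+a+b$, $s+2-a-b$ and $s+1\pm(a-b)$. None of these equals $2s$ if $a+b\notin\{s,2-s\}$. In that case $h_0=0$ is the usual condition that $\Phi$ has no $y^s$ term.

\subsection{The charged modes}

Let $\theta_j$ be the solution of the recursion \eqref{rec} with $S=E_a^*E_b^*$ and $\theta_0=\theta_1=0$. By \eqref{CRgen},
\begin{equation}\label{Ygen}
Y=\psi_s-\theta_s=y^{-s}[\mathcal X]_0+y^sh-\theta_s
\end{equation}
is known explicitly. We claim that for $n>0$
\begin{equation}\label{inv}
\Phi_n=\frac{(-1)^sp_s(z)Y_n+p_s(-z)Y_{-n}}{(2z)^s},\qquad p_s(z)=\sum_{j=0}^{s-1}\frac{(s-1+j)!}{j!\,(s-1-j)!\,(2z)^j}.
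\end{equation}

To see this, note that $\psi_j-\theta_j$ obeys \eqref{rec} without the source. Since $\Phi_{-n}=\Phi_n$, both $Y_n$ and $Y_{-n}$ are linear combinations of $\Phi_n$ and $d\Phi_n/dz$, with coefficients that do not depend on $S$. It is therefore enough to verify \eqref{inv} for $S=0$ and the two independent solutions $\Phi_n=\Phi_{-n}=e^{\mp z}p_s(\pm z)$.

For these solutions $y^{-s}\psi_s$ is holomorphic by \eqref{lower}, so that $Y_n\propto z^se^{-z}$ and $Y_{-n}\propto z^se^z$. On the other hand, both are $e^{\mp z}$ times Laurent polynomials in $z$. Reading off the leading terms at large $z$, we get
\begin{equation}
(Y_n,Y_{-n})=\big((-2z)^se^{-z},0\big)\qquad\text{and}\qquad(Y_n,Y_{-n})=\big(0,(2z)^se^z\big)
\end{equation}
for the upper and lower signs respectively. Both satisfy \eqref{inv}, which proves the claim. Thus \eqref{xj}, \eqref{h}, \eqref{Ygen} and \eqref{inv} give all the charged modes of $\Phi$ throughout the range \eqref{range}.

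\subsection{Two examples}

First consider the $D^6\mathcal R^4$ coupling $\mathcal E(\tau,\overline\tau)$ of the ten dimensional type IIB theory. It satisfies $(\Delta-12)\mathcal E=-E_{3/2}^2$, where $E_{3/2}=2\zeta(3)\tau_2^{3/2}+\ldots$, and it grows like $\tau_2^3$~\cite{GV,GMV}. Here $x_1=x_3=4/3$, $x_2=-8$ and $h=0$. Hence
\begin{equation}\label{ten}
\nabla^4\mathcal E=8\big(\nabla^2E_{3/2}\big)^2-\frac83\,\nabla E_{3/2}\,\nabla^3E_{3/2}.
\end{equation}
Equation \eqref{closed} therefore holds for $\mathcal E$ as well, with $S=-E_{3/2}^2$ and with $-\pi^2X$ in \eqref{Y} replaced by the right hand side of \eqref{ten}. It shows that $\p^7\mathcal E/\p\tau_1^7$ is a quadratic differential polynomial in the $\mathcal R^4$ coupling. In particular, every mode carrying D--instanton charge is bilinear in the modes of $E_{3/2}$. This gives an elementary explanation of the absence of a separate $K_{7/2}$ term, which was conjectured in~\cite{CGPWW} and first proved in~\cite{FKR}.

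Next consider $s=6$ and $a=b$, where the cusp form $f=\eta^{24}$ contributes. With $\lambda=a(a-1)$, we have
\begin{equation}
x_1=x_5=\frac1\lambda,\qquad x_2=x_4=\frac{4\lambda+20}{\lambda(\lambda-2)},\qquad x_3=\frac{6\lambda^2+8\lambda+240}{\lambda(\lambda-2)(\lambda-6)},
\end{equation}
and hence $\kappa=-504/[\lambda(\lambda-2)(\lambda-6)]$. For the integers $a\geq4$, which are covered by~\cite{DKS}, $\kappa$ is finite and \eqref{h} is a product of two $L$--values. For $a=2$ and $a=3$ it has a pole, and a derivative of the $L$--function appears. For instance, $a=2+\epsilon$ gives $\kappa=21/\epsilon-91/4+O(\epsilon)$. The solution of $(\Delta-30)\Phi=(E_2^*)^2$ with no $y^6$ term thus has
\begin{equation}
h=-84\pi^6L^*(f,6)\Big[\frac{dL^*}{dw}(f,9)-\frac{13}{24}L^*(f,9)\Big]\frac{f}{\langle f,f\rangle}.
\end{equation}

Our analysis uses the complex structure of the upper half plane. It does not directly apply to the $SL(3,\mathbb Z)$ invariant part of the eight dimensional coupling, which contains the $(p,q)$ string instantons, and we have not solved that equation here.

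\appendix

\section{The Eisenstein series and its Laurent expansion}

With $\xi(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w)$, the completed Eisenstein series is
\begin{equation}\label{Eis}
E_a^*=\xi(2a)y^a+\xi(2a-1)y^{1-a}+2\sqrt y\sum_{n\neq0}|n|^{a-1/2}\s_{1-2a}(|n|)K_{a-1/2}(2\pi|n|y)e^{2\pi inT_1}.
\end{equation}
It satisfies $\Delta E_a^*=a(a-1)E_a^*$, and is holomorphic in $a$ except for poles at $0$ and $1$. We define the modular invariant functions $u$ and $v$ by
\begin{equation}\label{Laurent}
\frac{E^*_{1+\epsilon}}{\epsilon\,\xi(1+2\epsilon)}=\frac1\epsilon+u+\epsilon v+O(\epsilon^2).
\end{equation}
Such coefficients are polyharmonic Maass forms in the sense of~\cite{LR}. The left hand side has eigenvalue $\epsilon(1+\epsilon)$, which gives \eqref{uv}.

To obtain the modes we use $1/[\epsilon\,\xi(1+2\epsilon)]=2+2\epsilon(\ln4\pi-\gamma)+O(\epsilon^2)$, and~\cite[10.38.7]{DLMF}
\begin{equation}
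K_{1/2+\epsilon}(x)=\sqrt{\frac{\pi}{2x}}\,e^{-x}\Big(1-\epsilon\,e^{2x}\Ei(-2x)+O(\epsilon^2)\Big).
\end{equation}
We also have $n^\epsilon\s_{-1-2\epsilon}(n)=a_n+\epsilon\rho_n+O(\epsilon^2)$. Thus
\begin{equation}\label{umodes}
u=\frac\pi3y-\ln y+2\sum_{n=1}^\infty a_n(q^n+\overline q^n),
\end{equation}
which agrees with \eqref{eigen}, and
\begin{equation}\label{vmodes}
v=\frac\pi3y(\ln y+\omega)+\frac12\ln^2y+2\sum_{n=1}^\infty\Big[b_n-a_ne^{4\pi ny}\Ei(-4\pi ny)\Big](q^n+\overline q^n).
\end{equation}
Here $b_n=\rho_n+(\ln4\pi-\gamma)a_n$, and
\begin{equation}\label{omega}
\omega=\frac{2\xi'(2)}{\xi(2)}+\ln4\pi-\gamma=2\ln4\pi-2+24\zeta'(-1),
\end{equation}
on using $\zeta'(2)/\zeta(2)=\gamma+\ln2\pi-1+12\zeta'(-1)$.

\section{The particular solutions}

Acting on $e^{-z}\phi$, the operator in \eqref{ode} gives $e^{-z}\mathcal D\phi$, where $\mathcal D=z^2\p_z^2-2z^2\p_z-12$. We have $\mathcal D\ln y=-12\ln y-1-2z$, and
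\begin{equation}\label{D1}
\mathcal D\big(e^{-(\nu-1)z}z^r\big)=e^{-(\nu-1)z}\Big[(r-4)(r+3)z^r-2\nu rz^{r+1}+(\nu^2-1)z^{r+2}\Big].
\end{equation}
Since $\mathcal D$ annihilates $p(z)$ and $e^{2z}p(-z)$, and $\p_z\Ei(-cz)=e^{-cz}/z$, we also have
\begin{align}\label{D2}
&\mathcal D\Big[p(z)\Ei\big(-(\nu-1)z\big)+p(-z)e^{2z}\Ei\big(-(\nu+1)z\big)\Big]\nonumber\\
&\qquad=-e^{-(\nu-1)z}\Big(2\nu z+14+\frac{30\nu}{z}+\frac{180}{z^2}\Big).
\end{align}
This also holds at $\nu=1$ if the first exponential integral is replaced by $\ln2z+\gamma$. From \eqref{D1} and \eqref{D2} we get
\begin{equation}
\mathcal DW=-2z,\qquad\mathcal D\varphi_\nu=e^{-(\nu-1)z},
\end{equation}
and it follows that \eqref{Fn} solves \eqref{ode} term by term.

The large $z$ expansions of $W$, of the modes of $v$, and of all their derivatives follow from
\begin{equation}\label{Eiint}
e^x\Ei(-x)=-\int_0^\infty dt\,\frac{e^{-t}}{t+x}.
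\end{equation}
For $\nu>1$, $\varphi_\nu$ is the only solution of its equation that vanishes at large $z$. Variation of parameters therefore gives
\begin{equation}
\varphi_\nu(z)=\frac{e^{-(\nu-1)z}}{2}\int_0^\infty\frac{dt\,e^{-\nu t}}{(z+t)^2}\Big[p(z)p(-z-t)e^t-p(-z)p(z+t)e^{-t}\Big].
\end{equation}
Hence for $z\geq z_0>0$,
\begin{equation}\label{bound}
|\p_z^j\varphi_\nu(z)|\leq c(j,z_0)\,\frac{\nu^j}{\nu-1}\,e^{-(\nu-1)z}.
\end{equation}
Thus the sum in \eqref{Fn} and all its derivatives converge locally uniformly, and are $O(e^{-4\pi y})$ at large $y$.

\section{The vanishing of $O_{s-1}$}

Let $\langle g\rangle_N$ denote the sum \eqref{ON} with an extra factor $g(i)$ in the summand. We set $\widetilde O_N=\langle2i-N\rangle_N$, $\delta=\beta_1-\alpha_1$ and $\mu=\alpha_1+\beta_1$. Using Pascal's rule, along with $\alpha_{i+1}=\alpha_1-i(i+1)$ and $\beta_{i+1}=\beta_1-i(i+1)$, we get
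\begin{equation}\label{O1}
O_{N+1}=\langle\beta_{N-i+1}-\alpha_{i+1}\rangle_N=\delta O_N+(N+1)\widetilde O_N.
\end{equation}
Writing $2i-(N+1)=i-(N+1-i)$ and absorbing each term in the binomial coefficient, we get
\begin{align}\label{O2}
\widetilde O_{N+1}&=-(N+1)\langle\alpha_{i+1}+\beta_{N-i+1}\rangle_N\nonumber\\
&=-(N+1)\Big[\big(\mu-N(N+1)\big)O_N+2\langle i(N-i)\rangle_N\Big].
\end{align}
Also $\langle i\beta_{N-i+1}+(N-i)\alpha_{i+1}\rangle_N=0$, as is seen by shifting $i\to i+1$ in the first term. This gives
\begin{equation}\label{O3}
2(N+2)\langle i(N-i)\rangle_N=N\mu O_N+\delta\widetilde O_N.
\end{equation}
We substitute these three relations in $O_{N+2}=\delta O_{N+1}+(N+2)\widetilde O_{N+1}$. The terms involving $\widetilde O_N$ cancel, leaving
\begin{align}
O_{N+2}&=\big[\delta^2-2(N+1)^2\mu+N(N+1)^2(N+2)\big]O_N\nonumber\\
&=\big[(a-b)^2-(N+1)^2\big]\big[(a+b-1)^2-(N+1)^2\big]O_N.
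\end{align}
Since $O_0=1$ and $O_1=-(a-b)(a+b-1)$, it follows that $O_{s-1}=0$ whenever $a-b\in\{s-2,s-4,\ldots,2-s\}$.

\section{The Rankin--Selberg integral}

This is a standard calculation, which we include to fix the normalization. Let $f=\sum_nc_f(n)q^n$ be a normalized cuspidal Hecke eigenform of weight $2s$, and let ${\rm Re}\,a$ be large. Unfolding $E_a^*$ gives
\begin{equation}
(e_0\tilde e_s,f)=\xi(2a)\sum_{n=1}^\infty c_f(n)\int_0^\infty dy\,y^{a-2}e^{-2\pi ny}\big[y^2(\p_y-2\pi n)\big]^s(E_b^*)_n.
\end{equation}
Integrating by parts $s$ times removes the differential operator, and replaces $y^{a-2}$ by $(-1)^sy^{a+s-2}\Gamma(a+s)/\Gamma(a)$. We then use
\begin{equation}
\int_0^\infty dy\,y^{w-1}e^{-ty}K_\nu(ty)=\frac{\sqrt\pi\,\Gamma(w+\nu)\Gamma(w-\nu)}{(2t)^w\,\Gamma(w+1/2)}
\end{equation}
with $w=s+a-1/2$, $\nu=b-1/2$ and $t=2\pi n$. The Hecke relations give
\begin{equation}
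\sum_{n=1}^\infty\frac{c_f(n)\s_{1-2b}(n)}{n^{s+a-b}}=\frac{L(f,s+a-b)L(f,s+a+b-1)}{\zeta(2a)}.
\end{equation}
Collecting the factors, we obtain
\begin{equation}\label{RS}
(e_0\tilde e_s,f)=2(-\pi)^sL^*(f,s+a-b)L^*(f,s+a+b-1),
\end{equation}
which extends to all $a,b\neq0,1$ by analytic continuation.

\begin{thebibliography}{99}
\bibitem{Glaisher} J.~W.~L.~Glaisher, ``On the square of the series in which the coefficients are the sums of the divisors of the exponents,'' Messenger Math.\ {\bf 14} (1885) 156.
\end{thebibliography}

\end{document}
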